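\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\toi}{\to\infty}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\wto}{\xrightarrow{w}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\one}[1]{\boldsymbol{1}{\{#1\}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\tsN}{\tilde{\mathcal{N}}_{01}^{*}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\shift}[1]{\varphi_{#1}}
\newcommand{\Afm}{A^{\mathrm{fm}}}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
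\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Soft anchoring of extremal clusters in stationary\\
  marked point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Basrak, Molchanov and Planini\'c proved that, under anticlustering
  and asymptotic independence conditions, the blocks of high scores in
  a stationary marked point process converge to a Poisson process of
  clusters. The limit is described by the tail configuration,
  conditioned to have its first maximum at the origin.

  We give a short self-contained proof of this theorem under the same
  assumptions. The position of the first maximum is a discontinuous
  function of the configuration, and we replace it by a sequence of
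  continuous weights. All members of the sequence yield the same
  limiting intensity, so the weights can be made to concentrate at the
  first maximum after the limit has been taken. This identifies the
  extremal index and the typical cluster without an invariance property
  of the tail configuration and without a change of anchor.

  \vspace{0.1cm}
  \noindent
  \textbf{Keywords:} anchoring; extremal index; marked point process;
  Poisson cluster process; tail configuration

  \noindent
  \textbf{MSC 2020:} Primary 60G70; Secondary 60G55; 60G57
\end{abstract}

\section{Introduction}

High values in a stationary random structure often come in groups, and
distant groups are often nearly independent. One then expects the groups
to form a Poisson process in the limit. For regularly varying time
series, results of this kind go back to Davis and Hsing \cite{DH}. Basrak
and Segers \cite{BS} expressed the limit through the tail process, and
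Basrak, Planini\'c and Soulier \cite{BPS} obtained a version which retains
the shape of each cluster; see also the monograph \cite{KS}. Fields on
the lattice were treated by Basrak and Planini\'c \cite{BP21}. For
configurations of points in $\R^d$ carrying positive scores, the
corresponding theorem is due to Basrak, Molchanov and Planini\'c
\cite[Theorem~4.2]{BMP}. Chenavier and Otto \cite{CO} give rates of
compound Poisson approximation under different hypotheses, namely mixing
and stabilization.

The purpose of this paper is to give a simpler proof of the theorem from
\cite{BMP}, restated below as Theorem~\ref{thm:main}. The main task is to
pass from the tail configuration, which describes the process as seen
from a high score, to the law of a cluster. For this, each cluster has to
be counted once, which is usually done by selecting one of its points,
called the anchor. The theorem is formulated with the first maximum as
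the anchor, but this point jumps when a tie between scores is broken. The
proof in \cite{BMP} therefore works with the first exceedance. It returns
to the first maximum by establishing an invariance property of the tail
configuration, called exceedance-stationarity, and deducing that all
anchors give the same result.

We use a \emph{soft anchor} instead. A unit mass is spread over the
points $(t,s)$ of a cluster, with position $t=(t_1,\dots,t_d)$ and score
$s$, in proportion to
\[
  (s-\eps)_+\exp\{n^{d+1}s-n^{d}t_1-n^{d-1}t_2-\dots-nt_d\}.
\]
For fixed $n$ these proportions are continuous and unaffected by
translations, so the Campbell formula gives the limiting intensity of
clusters directly. That intensity cannot depend on $n$. As $n\toi$, the
whole mass moves to the first maximum, and we arrive at the required
formula. The case $n=1$ shows that the extremal index is positive.

Thus we need neither exceedance-stationarity nor its consequences for
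anchors \cite[Theorem~3.5, Lemma~4.8, Proposition~4.9]{BMP}. A continuous
truncation of the scores then leads from the intensity to the Laplace
functional. It replaces the explicit metric on clusters, the reduction to
Lipschitz functions and the Poisson approximation theorem of \cite{BP21}
used in \cite{BMP}. No result of \cite{BMP} is assumed. We do keep from
that paper the use of the Campbell formula on a block, the local limit in
Lemma~\ref{lem:local} and the estimate for the edges of blocks.

Inserting normalized weights into an expectation is a familiar device.
It underlies the likelihood ratio method for maxima, see Siegmund, Yakir
and Zhang \cite{SYZ} and Dieker and Yakir \cite{DY}. For tail processes it
appears in Soulier \cite{Sou}, Planini\'c \cite{Pla} and Last \cite{Last},
where weighted and anchored formulas are linked by the invariance property
of the tail process. Encoding a lexicographic order by powers of a
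parameter is also classical, see Charnes \cite{Cha}. The step that we have
not seen elsewhere is to obtain the anchored formula by letting the
weights degenerate after passing to the limit.

Sections~\ref{sec:measures} and~\ref{sec:tail} contain the background on
counting measures and the tail configuration. The theorem and its
assumptions are stated in Section~\ref{sec:main}, and the proof is in
Section~\ref{sec:proof}. The following variant of
\cite[Example~1.1]{BMP} shows the difficulty with anchors.

\begin{example}\label{ex:twins}
  Take a Poisson process of intensity $1/2$ in $\R^2$ with independent
  Pareto scores. To each point $t$ add a twin at $t+e_2$, where
  $e_2=(0,1)$, with the same score. High scores then occur in vertical
  pairs. Raising either score of a pair slightly makes that point the
  maximum. Moving either point slightly to the left makes it the first
  exceedance in the lexicographic order. Both anchors are therefore
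  discontinuous at every such pair.
\end{example}

\section{Counting measures and Palm versions}
\label{sec:measures}

\subsection{Vague convergence}

Let $(\XX,\rho)$ be a complete separable metric space and
$m:\XX\to(0,\infty)$ a continuous function. Call a set \emph{bounded} if
$m$ is bounded away from zero on it. These are the bounded sets of the
equivalent complete metric $(\rho(x,y)\wedge1)+|1/m(x)-1/m(y)|$. A
\emph{test function} is a bounded continuous function
$h:\XX\to[0,\infty)$ vanishing outside a bounded set. Counting measures
that are finite on bounded sets carry the \emph{vague topology},
generated by the maps $\mu\mapsto\mu(h)=\int h\,\dx\mu$ for test functions
$h$. We use three standard facts.
\begin{itemize}
\item[(V1)] These counting measures form a Polish space
  \cite[Section~4.1]{Kal}.
\item[(V2)] If $\mu_j\to\mu$ and $B$ is a bounded Borel set with
  $\mu(\partial B)=0$, then $\mu_j(B)=\mu(B)$ for large $j$, and the atoms
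  of $\mu_j$ in $B$ can be numbered so that they converge to those of
  $\mu$ \cite[Proposition~2.8]{BP19}.
\item[(V3)] Random counting measures satisfy $\zeta_j\dto\zeta$ if and
  only if $\ex e^{-\zeta_j(h)}\to\ex e^{-\zeta(h)}$ for all test functions
  $h$ \cite[Theorem~4.11]{Kal}.
\end{itemize}
Recall also that if random elements and their limit lie in a subspace,
then convergence in distribution in the subspace and in the whole space
are equivalent.

\subsection{Marked point processes}

Our notation largely follows \cite{BMP}. Let $\E=\R^d\times(0,\infty)$. A
counting measure $\mu$ on $\E$ is \emph{simple} if it has at most one atom
$(t,s)$ with any given position $t$. We identify it with its set of atoms
and write $\mu(t)=s$ for the score at $t$, with $\mu(t)=0$ if there is no
atom there. Two spaces of simple counting measures will be used, each with
its vague topology:
\begin{itemize}
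\item $\sN$ corresponds to $m(t,s)=s\wedge(1+|t|)^{-1}$, so finitely many
  scores exceed any $\delta>0$ in each bounded region of $\R^d$;
\item $\sN_{01}\subset\sN$ corresponds to $m(t,s)=s$, so finitely many
  scores exceed any $\delta>0$ in all of $\R^d$.
\end{itemize}
Write $\mu_D$ for the restriction of $\mu$ to $D\times(0,\infty)$ and
$B_R$ for the open ball of radius $R$ around $0\in\R^d$. Put
$\sA_\eps=\{\mu\in\sN:\mu(0)>\eps\}$. The largest score of
$\mu\in\sN_{01}$ is denoted by $M(\mu)$, with the value $0$ for the null
measure. Shifts and scalings act on atoms by
\[
  \shift{z}(t,s)=(t-z,s),\qquad T_{v,u}(t,s)=(t/v,s/u).
\]
By (V2), these actions are jointly continuous on both spaces, and
$\mu\mapsto\mu(0)$ is continuous on $\sA_\eps$ for $\eps>0$. On
$\sN_{01}$, (V2) also gives the continuity of $M$, and that of
$\mu\mapsto\mu(w)$ for every continuous, possibly unbounded, function $w$
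that vanishes for $s\le\eps$.

Throughout, $X$ is a \emph{stationary marked point process of unit
intensity}: a random simple counting measure whose law is invariant under
shifts and which satisfies $\ex X(D\times(0,\infty))=\Leb(D)$. Its
\emph{Palm version} $\tX$ is characterized by the refined Campbell formula
\begin{equation}\label{eq:campbell}
  \ex\sum_{(t,s)\in X}h(t,\shift{t}X)=\int_{\R^d}\ex h(t,\tX)\,\dx t
\end{equation}
for measurable $h\ge0$. Let $\xi=\tX(0)>0$. Counting the scores above $u$
in a bounded Borel set $D$ gives
\begin{equation}\label{eq:union}
  \pr(M(X_D)>u)\le\Leb(D)\,\pr(\xi>u).
\end{equation}

\section{Tail configuration}
\label{sec:tail}

Fix a positive function $r$, regularly varying at infinity with index
$\beta\in\R$, and set
\[
  T_u=T_{r(u),u},\qquad S_y=T_{y^{-\beta},y^{-1}},\qquad u,y>0.
\]
Thus $S_y$ multiplies scores by $y$ and positions by $y^\beta$.

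\begin{definition}[\cite{BMP}]\label{def:tail}
  A random element $Y$ of $\sA_1$ is the \emph{tail configuration} of $X$
  if
  \begin{equation}\label{eq:tail}
    \pr(T_u\tX\in\cdot\mid\xi>u)\wto\pr(Y\in\cdot\,)
    \quad\text{on $\sN$, as }u\toi.
  \end{equation}
  We write $\eta=Y(0)$ and call $\Theta=S_{1/\eta}Y$ the \emph{spectral
  tail configuration}.
\end{definition}

We assume from now on that $Y$ exists. The next statement is the usual
polar decomposition, see \cite{BS} and
\cite[Propositions~3.3 and~3.4]{BMP}. It defines the \emph{tail index}
$\alpha$.

\begin{proposition}\label{prop:polar}
  There is $\alpha>0$ such that, for every $y>0$, as $u\toi$,
  \begin{equation}\label{eq:scaled}
    \frac{\pr(\xi>yu)}{\pr(\xi>u)}\to y^{-\alpha},\qquad
    \pr(T_u\tX\in\cdot\mid\xi>yu)\wto\pr(S_yY\in\cdot\,)
    \quad\text{on }\sN.
  \end{equation}
  Moreover, $\pr(\eta>y)=y^{-\alpha}$ for $y\ge1$, and $\eta$ is
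  independent of $\Theta$.
\end{proposition}

\begin{proof}
  As $\mu\mapsto\mu(0)$ is continuous on $\sA_1$, the ratio in
  \eqref{eq:scaled} tends to $\pr(\eta>y)$ for all but countably many
  $y>1$. This limit is positive for $y$ near $1$. A positive finite limit
  on a set of $y$ of positive measure implies that the limit exists for
  all $y>0$ and is a power $y^{-\alpha}$ \cite[Theorem~1.4.1]{BGT}. This
  gives the law of $\eta$, and $\alpha>0$ because $\eta$ is finite. The
  second convergence follows from \eqref{eq:tail} at level $yu$, since
  $T_u=T_{r(u)/r(yu),1/y}\,T_{yu}$ and $r(u)/r(yu)\to y^{-\beta}$.

  For $y>1$ we have $\pr(\eta=y)=0$, so we may condition both sides of
  \eqref{eq:tail} on $\sA_y$. Comparison with \eqref{eq:scaled} yields
  $\pr(Y\in\cdot\mid\eta>y)=\pr(S_yY\in\cdot\,)$. The map
  $\mu\mapsto S_{1/\mu(0)}\mu$ sends both $Y$ and $S_yY$ to $\Theta$, and
  hence $\pr(\Theta\in\cdot\mid\eta>y)=\pr(\Theta\in\cdot\,)$.
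\end{proof}

\section{Poisson limit for extremal blocks}
\label{sec:main}

\subsection{Blocks and their state space}

Choose thresholds $a_\tau$ with $\tau^d\,\pr(\xi>a_\tau)\to1$ as
$\tau\toi$, so that $a_\tau\toi$. Given side lengths $b_\tau>0$, let
$k_\tau=\lfloor\tau/b_\tau\rfloor$ and consider the cubes
\[
  J_{\tau,\bi}=\prod_{j=1}^d[(i_j-1)b_\tau,\,i_jb_\tau],
  \qquad\bi\in I_\tau=\{1,\dots,k_\tau\}^d.
\]
The \emph{blocks} $X_{J_{\tau,\bi}}$ are regarded up to translation. Let
$[\mu]=\{\shift{z}\mu:z\in\R^d\}$, and let $\tsN$ be the set of such
classes of nonnull $\mu\in\sN_{01}$, with the quotient topology. This is
the topology used in \cite{BMP}. There it is defined by the distance
$\inf_z\mathsf m(\shift{z}\mu,\nu)$ for a shift-invariant metric
$\mathsf m$ on $\sN_{01}$, and the open balls for this distance are the
images of open $\mathsf m$-balls.

\begin{lemma}\label{lem:polish}
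  The space $\tsN$ is Polish.
\end{lemma}

\begin{proof}
  A counting measure is not simple exactly when, for some $j\in\N$, it has
  mass at least $2$ on a set $\{t\}\times[1/j,j]$ with $|t|\le j$. For
  each $j$ this condition is closed. By (V1), $\sN_{01}$ is thus a
  $G_\delta$ subset of a Polish space, and so is Polish. For nonnull
  $\mu$, let $c(\mu)$ be the mean of the positions of its atoms with
  weights $(s-M(\mu)/2)_+$. Then $c(\shift{z}\mu)=c(\mu)-z$, and $c$ is
  continuous by (V2). Hence $[\mu]\mapsto\shift{c(\mu)}\mu$ is a
  homeomorphism onto the closed subset $\{c=0\}$ of the Polish space
  $\sN_{01}\setminus\{0\}$, with inverse $\mu\mapsto[\mu]$.
\end{proof}

Let $\bN$ be the space of counting measures on $[0,1]^d\times\tsN$ that
corresponds to $m(x,[\mu])=M(\mu)$. We view its test functions as bounded
continuous functions $g:[0,1]^d\times\sN_{01}\to[0,\infty)$ which are
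shift-invariant in the second argument and vanish on $\{M\le\eps\}$ for
some $\eps>0$.

\subsection{Main result}

Omitting the empty blocks, define a random element of $\bN$ by
\[
  N_\tau=\sum_{\bi\in I_\tau}
  \delta_{(\bi b_\tau/\tau,\;[T_{a_\tau}X_{J_{\tau,\bi}}])}.
\]
For nonnull $\mu\in\sN_{01}$, the \emph{first maximum} $\Afm(\mu)$ is the
lexicographically smallest $t$ with $\mu(t)=M(\mu)$.

\begin{theorem}[{\cite[Theorem~4.2]{BMP}}]\label{thm:main}
  Suppose that $X$ has a tail configuration $Y$ and that
  Assumptions~\ref{ass:scale}--\ref{ass:indep} below hold. Then $Y$ and
  $\Theta$ lie in $\sN_{01}$ almost surely,
  \[
    \vartheta:=\pr(\Afm(\Theta)=0)\in(0,1],
  \]
  and, as $\tau\toi$,
  \[
    N_\tau\dto N:=\sum_{i=1}^\infty
    \delta_{(U_i,\;[T_{\Gamma_i^{\beta/\alpha},\Gamma_i^{1/\alpha}}Q_i])}
    \quad\text{in }\bN.
  \]
  Here $\{(U_i,\Gamma_i,Q_i)\}$ is a Poisson process on
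  $[0,1]^d\times(0,\infty)\times\sN_{01}$ with intensity
  $\dx x\otimes\vartheta\,\dx\gamma\otimes\pr(Q\in\cdot\,)$, and $Q$ has
  the law of $\Theta$ given $\Afm(\Theta)=0$.
\end{theorem}

\subsection{Assumptions}

The conditions are those of \cite[Section~4.4]{BMP}.

\begin{hypothesis}[scales]\label{ass:scale}
  As $\tau\toi$, $r(a_\tau)/b_\tau\to0$ and $b_\tau/\tau\to0$.
\end{hypothesis}

\begin{hypothesis}[anticlustering]\label{ass:AC}
  For any $\eps,\delta,c>0$, the annuli
  $C_{\tau,u}=B_{cb_\tau}\setminus B_{ur(\eps a_\tau)}$ satisfy
  \[
    \lim_{u\toi}\limsup_{\tau\toi}
    \pr\big(M(\tX_{C_{\tau,u}})>\delta a_\tau\mid\xi>\eps a_\tau\big)=0.
  \]
\end{hypothesis}

Let $\mathcal F_\delta$ consist of the measurable shift-invariant
functions $\sN_{01}\to[0,\infty)$ that vanish at the null measure and
depend only on the atoms with scores above $\delta$.

\begin{hypothesis}[asymptotic independence]\label{ass:indep}
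  There are $l_\tau>0$ with $l_\tau/b_\tau\to0$ such that, for the trimmed
  cubes
  $\hat J_{\tau,\bi}=\prod_{j=1}^d[(i_j-1)b_\tau+l_\tau,\,i_jb_\tau-l_\tau]$,
  every $\delta>0$ and every family $f_{\tau,\bi}\in\mathcal F_\delta$,
  \[
    \ex\prod_{\bi\in I_\tau}
    e^{-f_{\tau,\bi}(T_{a_\tau}X_{\hat J_{\tau,\bi}})}
    -\prod_{\bi\in I_\tau}\ex\,
    e^{-f_{\tau,\bi}(T_{a_\tau}X_{\hat J_{\tau,\bi}})}\to0
    \quad\text{as }\tau\toi.
  \]
\end{hypothesis}

\begin{example}[Example~\ref{ex:twins}, continued]\label{ex:twins2}
  The Palm version is $X$ together with an independent pair
  $\{(0,\xi),(\sigma e_2,\xi)\}$, where $\sigma$ is a fair sign. With
  $r\equiv1$ we obtain $Y=\{(0,\eta),(\sigma e_2,\eta)\}$. Let
  $b_\tau\toi$ and $b_\tau/\tau\to0$. Assumption~\ref{ass:AC} follows from
  \eqref{eq:union}, and for $l_\tau=1$ the trimmed blocks are independent.
  The theorem applies with $\vartheta=1/2$ and $Q=\{(0,1),(e_2,1)\}$.
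\end{example}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We drop the index $\tau$ from $a$, $b$, $k$, $l$ and the cubes, and write
$J=[0,b]^d$ and $x_{\bi}=\bi b/\tau$. Unless stated otherwise, limits are
taken as $\tau\toi$. Since $k\toi$ and $kb\sim\tau$,
Proposition~\ref{prop:polar} gives
\begin{equation}\label{eq:norm}
  k^db^d\,\pr(\xi>\eps a)\to\eps^{-\alpha},\qquad\eps>0.
\end{equation}
We begin with the limit of a block as seen from one of its high scores.

\begin{lemma}\label{lem:local}
  Fix $\eps>0$ and $z\in(0,1)^d$, and let $Y_\tau$ have the law of
  $T_a\tX_{J-bz}$ given $\xi>\eps a$. Then $Y,\Theta\in\sN_{01}$ almost
  surely, and $Y_\tau\dto S_\eps Y$ in $\sN_{01}$.
\end{lemma}

\begin{proof}
  Put $Y'=S_\eps Y$. By Assumption~\ref{ass:scale}, the window
  $(J-bz)/r(a)$ eventually contains any fixed ball, so \eqref{eq:scaled}
  and (V3) show that $Y_\tau\dto Y'$ in $\sN$.

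  Fix $\delta>0$ and let $O_R=\{(t,s):|t|>R,\,s>\delta\}$. We have
  $J-bz\subset B_{b\sqrt d}$ and $r(\eps a)/r(a)\to\eps^\beta$, so
  Assumption~\ref{ass:AC} gives
  \[
    p_R:=\limsup_{\tau\toi}\pr(Y_\tau(O_R)>0)\to0\quad\text{as }R\toi.
  \]
  The set $\{\mu:\mu(O_R)>0\}$ is open in $\sN$, whence
  $\pr(Y'(O_R)>0)\le p_R$. Almost surely, the scores of $Y'$ above
  $\delta$ therefore lie in a bounded region and are finite in number. As
  $\delta$ is arbitrary, $Y'$, $Y$ and $\Theta$ lie in $\sN_{01}$.

  Now let $h$ be a test function for $\sN_{01}$ vanishing for
  $s\le\delta$. Then $h_R(t,s)=h(t,s)\min\{1,(R+1-|t|)_+\}$ is a test
  function for $\sN$, and $\mu(h)=\mu(h_R)$ whenever $\mu(O_R)=0$. Thus
  $\limsup_\tau|\ex e^{-Y_\tau(h)}-\ex e^{-Y'(h)}|\le2p_R$. Let $R\toi$
  and apply (V3).
\end{proof}

Next we introduce the soft anchors. For fixed $\eps>0$ and $n\in\N$, set
\[
  w_n(t,s)=(s-\eps)_+\exp\Big\{n^{d+1}s-\sum_{j=1}^dn^{d+1-j}t_j\Big\},
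  \qquad
  \pi_n(\mu)=\frac{w_n(0,\mu(0))}{\mu(w_n)}
\]
for $\mu\in\sN_{01}\cap\sA_\eps$, and let $\pi_n=0$ on the rest of
$\sN_{01}$.

\begin{lemma}\label{lem:soft}
  \leavevmode
  \begin{itemize}
  \item[(i)] If $\mu\in\sN_{01}$ and $M(\mu)>\eps$, then
    $\sum_{(t,s)\in\mu}\pi_n(\shift{t}\mu)=1$.
  \item[(ii)] On $\sN_{01}\cap\sA_\eps$, the function $\pi_n$ is
    continuous and takes values in $(0,1]$.
  \item[(iii)] On the same set, $\pi_n(\mu)\to\one{\Afm(\mu)=0}$ as
    $n\toi$.
  \end{itemize}
\end{lemma}

\begin{proof}
  A shift multiplies the weights of all atoms by the same factor. Hence
  $\pi_n(\shift{t}\mu)=w_n(t,s)/\mu(w_n)$ for $(t,s)\in\mu$, which gives
  (i). Claim (ii) holds because $\mu(0)$ and $\mu(w_n)$ are continuous and
  $0<w_n(0,\mu(0))\le\mu(w_n)$.

  For (iii), let $(t,s)$ be the atom at the first maximum, and let
  $(t',s')$ be one of the finitely many other atoms with $s'>\eps$. Then
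  $\log w_n(t,s)-\log w_n(t',s')$ is a nonconstant polynomial in $n$. Its
  leading coefficient is the first nonzero entry of
  $(s-s',\,t_1'-t_1,\dots,t_d'-t_d)$, which is positive. Therefore
  $w_n(t',s')/w_n(t,s)\to0$.
\end{proof}

\begin{proposition}\label{prop:intensity}
  We have $\vartheta>0$, and $\ex N_\tau(g)\to\ex N(g)$ for every test
  function $g$ for $\bN$.
\end{proposition}

\begin{proof}
  Choose $\eps>0$ such that $g$ vanishes on $\{M\le\eps\}$. Fix $n$ and
  put $G(x,\mu)=g(x,\mu)\pi_n(\mu)$. Let $U_\tau$ be uniform on
  $\{x_{\bi}:\bi\in I_\tau\}$ and $U$ uniform on $[0,1]^d$, both
  independent of everything else, so that $U_\tau\dto U$. Stationarity
  gives $\ex N_\tau(g)=k^d\,\ex g(U_\tau,T_aX_J)$. By
  Lemma~\ref{lem:soft}(i) and the shift-invariance of $g$,
  \[
    g(x,T_aX_J)=\sum_{(t,s)\in X,\;t\in J}
    G\big(x,T_a((\shift{t}X)_{J-t})\big).
  \]
  Apply \eqref{eq:campbell} and substitute $t=bz$. Since $G(x,\mu)=0$
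  unless $\mu(0)>\eps$, we obtain
  \[
    \ex N_\tau(g)=k^db^d\,\pr(\xi>\eps a)\int_{(0,1)^d}
    \ex\big[G(U_\tau,T_a\tX_{J-bz})\mid\xi>\eps a\big]\,\dx z.
  \]
  By Lemmas~\ref{lem:local} and~\ref{lem:soft}(ii), the integrand tends to
  $\ex G(U,S_\eps Y)$ for each $z$. Bounded convergence and
  \eqref{eq:norm} yield
  \begin{equation}\label{eq:soft}
    \lim_{\tau\toi}\ex N_\tau(g)
    =\eps^{-\alpha}\,\ex\big[g(U,S_\eps Y)\,\pi_n(S_\eps Y)\big].
  \end{equation}
  The left-hand side does not involve $n$, so we may let $n\toi$ on the
  right. As $S_\eps Y=S_{\eps\eta}\Theta$ has its first maximum at the
  origin exactly when $\Theta$ does, Lemma~\ref{lem:soft}(iii) gives
  \begin{equation}\label{eq:hard}
    \lim_{\tau\toi}\ex N_\tau(g)
    =\eps^{-\alpha}\,
    \ex\big[g(U,S_{\eps\eta}\Theta)\,\one{\Afm(\Theta)=0}\big].
  \end{equation}

  For $g=(M-\eps)_+\wedge1$, the right-hand side of \eqref{eq:soft} with
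  $n=1$ is positive, and so \eqref{eq:hard} forces $\vartheta>0$. For
  general $g$, Proposition~\ref{prop:polar} turns the right-hand side of
  \eqref{eq:hard} into
  \[
    \vartheta\int_\eps^\infty\ex g(U,S_yQ)\,\alpha y^{-\alpha-1}\,\dx y.
  \]
  Since $M(S_yQ)=y$, the integral may be extended to $(0,\infty)$. The
  substitution $\gamma=y^{-\alpha}$ then shows that this expression is
  $\ex N(g)$.
\end{proof}

\begin{remark}
  In Example~\ref{ex:twins2},
  $\pi_n(S_\eps Y)=1/(1+e^{-\sigma n})$. It has mean $1/2$ for every $n$
  and tends to $\one{\sigma=1}$. The proof of
  \cite[Proposition~6.2]{BMP} uses the continuity of the first exceedance
  at $Y$, which fails in this example. The argument above needs no
  separate treatment of ties in scores or in coordinates.
\end{remark}

It remains to factorize the Laplace functional.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $f$ be a test function for $\bN$ vanishing on $\{M\le\eps\}$. For
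  $\delta>0$, lower all scores by $\delta$:
  \[
    L_\delta\mu=\{(t,s-\delta):(t,s)\in\mu,\ s>\delta\},\qquad
    f_\delta(x,\mu)=f(x,L_\delta\mu).
  \]
  If $h$ is a test function for $\sN_{01}$, so is
  $h(t,s-\delta)\one{s>\delta}$. Hence $L_\delta$ is continuous on
  $\sN_{01}$. It commutes with shifts, does not increase $M$, and
  satisfies $L_\delta\mu\to\mu$ as $\delta\to0$. Consequently,
  $f_\delta(x,\cdot)\in\mathcal F_\delta$, and $|f-f_\delta|$ is a test
  function which is bounded by $(\sup f)\one{M>\eps}$ and tends to zero
  pointwise as $\delta\to0$.

  Put
  \[
    V_{\bi}=e^{-f(x_{\bi},T_aX_{J_{\bi}})},\qquad
    \hat V_{\bi}=e^{-f_\delta(x_{\bi},T_aX_{\hat J_{\bi}})}.
  \]
  Trimming a block changes the value of $f_\delta$ only if
  $J_{\bi}\setminus\hat J_{\bi}$, a set of volume at most
  $2d\,l\,b^{d-1}$, contains a score above $\delta a$. By
  \eqref{eq:union},
  \[
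    \sum_{\bi}\ex|V_{\bi}-\hat V_{\bi}|
    \le\ex N_\tau(|f-f_\delta|)
    +2d\,\frac lb\,k^db^d\,\pr(\xi>\delta a)
    \to\ex N(|f-f_\delta|),
  \]
  where we used Proposition~\ref{prop:intensity} and \eqref{eq:norm}.
  Assumption~\ref{ass:indep} states that
  $\ex\prod_{\bi}\hat V_{\bi}-\prod_{\bi}\ex\hat V_{\bi}\to0$. Since
  $|\prod u_{\bi}-\prod v_{\bi}|\le\sum|u_{\bi}-v_{\bi}|$ for numbers in
  $[0,1]$, it follows that
  \[
    \limsup_{\tau\toi}
    \Big|\ex\prod_{\bi}V_{\bi}-\prod_{\bi}\ex V_{\bi}\Big|
    \le2\,\ex N(|f-f_\delta|).
  \]
  The intensity measure of $N$ gives finite mass $\vartheta\eps^{-\alpha}$
  to $\{M>\eps\}$, so this bound tends to zero with $\delta$ by dominated
  convergence.

  Finally, the numbers $q_{\bi}=1-\ex V_{\bi}$ satisfy
  $\max_{\bi}q_{\bi}\le b^d\,\pr(\xi>\eps a)\to0$ by \eqref{eq:union} and
  \eqref{eq:norm}. By Proposition~\ref{prop:intensity}, their sum
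  $\ex N_\tau(1-e^{-f})$ tends to $\ex N(1-e^{-f})$. Therefore
  \[
    \ex e^{-N_\tau(f)}=\ex\prod_{\bi}V_{\bi}
    =\prod_{\bi}(1-q_{\bi})+o(1)
    \to\exp\{-\ex N(1-e^{-f})\}.
  \]
  The limit is the Laplace functional of the Poisson process $N$. By
  Lemma~\ref{lem:polish} and (V3), $N_\tau\dto N$. The other assertions
  of the theorem were proved in Lemma~\ref{lem:local} and
  Proposition~\ref{prop:intensity}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP}
B.~Basrak, I.~Molchanov, and H.~Planini\'c.
\newblock Extremal behavior of stationary marked point processes.
\newblock arXiv:2210.01474.

\bibitem{BP19}
B.~Basrak and H.~Planini\'c.
\newblock A note on vague convergence of measures.
\newblock {\em Statist. Probab. Lett.}, 153:180--186, 2019.

\bibitem{BP21}
B.~Basrak and H.~Planini\'c.
\newblock Compound Poisson approximation for regularly varying fields with
  application to sequence alignment.
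\newblock {\em Bernoulli}, 27(2):1371--1408, 2021.

\bibitem{BPS}
B.~Basrak, H.~Planini\'c, and P.~Soulier.
\newblock An invariance principle for sums and record times of regularly
  varying stationary sequences.
\newblock {\em Probab. Theory Related Fields}, 172(3-4):869--914, 2018.

\bibitem{BS}
B.~Basrak and J.~Segers.
\newblock Regularly varying multivariate time series.
\newblock {\em Stochastic Process. Appl.}, 119(4):1055--1080, 2009.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\newblock {\em Regular Variation}.
\newblock Cambridge University Press, Cambridge, 1987.

\bibitem{Cha}
A.~Charnes.
\newblock Optimality and degeneracy in linear programming.
\newblock {\em Econometrica}, 20(2):160--170, 1952.

\bibitem{CO}
N.~Chenavier and M.~Otto.
\newblock Compound Poisson process approximation under $\beta$-mixing and
  stabilization.
\newblock arXiv:2310.15009.

\bibitem{DH}
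R.~A. Davis and T.~Hsing.
\newblock Point process and partial sum convergence for weakly dependent
  random variables with infinite variance.
\newblock {\em Ann. Probab.}, 23(2):879--917, 1995.

\bibitem{DY}
A.~B. Dieker and B.~Yakir.
\newblock On asymptotic constants in the theory of extremes for Gaussian
  processes.
\newblock {\em Bernoulli}, 20(3):1600--1619, 2014.

\bibitem{Kal}
O.~Kallenberg.
\newblock {\em Random Measures, Theory and Applications}.
\newblock Springer, Cham, 2017.

\bibitem{KS}
R.~Kulik and P.~Soulier.
\newblock {\em Heavy-Tailed Time Series}.
\newblock Springer, New York, 2020.

\bibitem{Last}
G.~Last.
\newblock Tail processes and tail measures: an approach via Palm calculus.
\newblock {\em Extremes}, 26(4):715--746, 2023.

\bibitem{Pla}
H.~Planini\'c.
\newblock Palm theory for extremes of stationary regularly varying time
  series and random fields.
\newblock {\em Extremes}, 26(1):45--82, 2023.

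\bibitem{SYZ}
D.~Siegmund, B.~Yakir, and N.~Zhang.
\newblock Tail approximations for maxima of random fields by likelihood
  ratio transformations.
\newblock {\em Sequential Anal.}, 29(3):245--262, 2010.

\bibitem{Sou}
P.~Soulier.
\newblock The tail process and tail measure of continuous time regularly
  varying stochastic processes.
\newblock {\em Extremes}, 25:107--173, 2022.

\end{thebibliography}

\end{document}
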